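\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Large partial sums and zeros of $L$-functions: the optimal count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Soundararajan showed that a large character sum of length $q^\epsilon$ forces a proportion $\gg\epsilon^2$ of the zeros in a short window off the critical line. Kerr, Klurman and Thorner obtained $\epsilon^{1+\delta}$, for a wide class of $L$-functions. We obtain $\epsilon/\log(1/\epsilon)$, and also treat much shorter sums and sums as small as $x^{1/2+\delta}$. For Euler products with the growth of an $L$-function our count has the optimal order throughout its range, and for the largest sums it has the optimal constant as $\epsilon\to0$. For Dirichlet characters, where the Riemann Hypothesis has recently been proved, we show that large sums force the zeros on the critical line to be unevenly spaced.
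\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $F(s)=\sum f(m)m^{-s}$ be an $L$-function of analytic conductor $Q$. One expects cancellation in
\[
S(x,f)=\sum_{m\le x}f(m)
\]
when $x=Q^\epsilon$, however small the fixed number $\epsilon>0$ may be. The Riemann Hypothesis for $F$ implies this. We ask how badly that hypothesis must fail if the sum is large.

Granville and Soundararajan \cite[Theorem 1.3]{GS2} treated a primitive character $\chi$ modulo $Q$ with $|S(x,\chi)|=x/N$, where $\exp(\sqrt{\log Q})\le x\le\sqrt Q$ and $N\le(\log x)^{1/100}$. They found $\phi\ll N$ such that the disc $|s-1-i\phi|<r$ contains $\gg\epsilon r\log x$ zeros once $r\log x\gg N^6/\epsilon$. Analogues for cusp forms and for zeta sums appear in \cite{FGHT} and \cite{DWWZ}. The strongest result known to us is that of Kerr, Klurman and Thorner \cite{KKT}. They obtain $\gg_\delta\epsilon^\delta r\log x$ zeros for $L$-functions of any degree $d$ obeying a weak Ramanujan hypothesis. They require $\log x\ge(\log Q)^{1-1/(50d)}$, $N\le(\log x)^{1/(100d)}$ and $r\log x\gg N^{O(1)}\epsilon^{\delta-1}$.

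For Dirichlet $L$-functions the picture has since changed. A zero-free half-plane was obtained in \cite{OAI}, and the Riemann Hypothesis itself by Alp\"oge and Claude \cite{Al} (see \cite{Ba,Liu}). Zeros off the line therefore remain an issue only for other Euler products, such as those of general newforms and of cusp forms on $\mathrm{GL}(d)$. We deal with these first, and return to characters in Theorem \ref{thmD}. Two corollaries illustrate our results.

\begin{corollary}\label{cor1}
There are absolute constants $\epsilon_0,C>0$ with the following property. Let $f(m)$ be the normalized Hecke eigenvalues of a holomorphic newform with trivial character. Let $x=Q^\epsilon\ge\exp(C(\log\log Q)^2)$ with $\epsilon\le\epsilon_0$. If $F$ has at most $\epsilon(\log Q)/(6\log(1/\epsilon))$ zeros in $|s-1|<\frac14$, then $|S(x,f)|\le x(\log x)^{19/20}$.
\end{corollary}

The second corollary concerns power savings, and needs no form of the Ramanujan conjecture.

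\begin{corollary}\label{cor2}
Fix $d\ge2$, $\frac12\le\sigma_1<\theta<1$ and $0<\epsilon\le\frac12$. Let $F$ be the $L$-function of a unitary cuspidal automorphic representation of $\mathrm{GL}(d)$ over $\mathbb Q$, with $Q$ sufficiently large. If $|S(x,f)|\ge x^\theta$ at $x=Q^\epsilon$, then for some $|\phi|\le3x$ the region $\Re s>\sigma_1$, $|\Im s-\phi|\le\frac12$ contains
\[
\gg_{d,\sigma_1,\theta}\ \epsilon^{(1-\sigma_1)/(\theta-\sigma_1)}\log Q
\]
zeros of $F$.
\end{corollary}

To state the main theorems, fix $\kappa,B\ge1$, and let $Q\ge3$ and $0<R\le\frac12$. For multiplicative $f$ write $-F'/F(s)=\sum a_f(m)\Lambda(m)m^{-s}$. We say that $f\in\mathcal L(Q,R)$ if
\begin{equation}\label{H1}
\sum_{w<m\le ew}\frac{|a_f(m)|^2\Lambda(m)}m\le\kappa^2+\frac B{\log(ew)}\qquad(w\ge1),
\end{equation}
and $F$ continues holomorphically to $\sigma\ge1-25R$, $|t|\le Q$, where it satisfies
\begin{equation}\label{H2}
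|F(\sigma+it)|\le BQ^{B\alpha}|F(1+\alpha+it)|\qquad(0<\alpha\le25R,\ |\sigma-1|\le\alpha).
\end{equation}
Condition \eqref{H1} is the weak Ramanujan hypothesis of \cite{So,KKT}. Condition \eqref{H2} holds with $R=\frac12$, and $B$ depending only on the degree, for the $L$-functions of \cite{GS2,KKT} and of our corollaries. Indeed each non-trivial zero is at least as close to $\sigma+it$ as to $1+\alpha+it$, so \eqref{H2} follows from the Hadamard product and Stirling's formula.

Suppose that $f\in\mathcal L(Q,R)$ and
\begin{equation}\label{large}
|S(x,f)|\ge\frac{x(\log x)^{\kappa-1}}N,\qquad x=Q^\epsilon,\quad0<\epsilon\le\tfrac12,\quad N=x^\lambda\ge2.
\end{equation}
Put $H=N$ if $N\le(\log x)^{1/20}$, and $H=N^2(\log x)^{2\kappa^2}$ otherwise. In the first case, if $f$ is real, one may instead take $H=N^{17}/\log x$. Let
\[
\cB(r,\phi)=\{s:\ 1-r<\Re s\le1,\ |\Im s-\phi|\le r\}.
\]
Zeros are counted with multiplicity. In the next two theorems $0<\eta\le\frac1{12}$, and $C$ is a large constant depending only on $\kappa$, $B$ and $\eta$.

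\begin{theorem}\label{thmA}
Assume \eqref{large}. Let $\lambda/(1-\eta)\le r\le R$, and put
\[
Z=\Big(\lambda+\frac r{\log(1/\epsilon)}\Big)\epsilon^{\lambda/(r-\lambda)}\log x.
\]
If $Z\ge C$, then some box $\cB(r,\phi)$ with $|\phi|\le C(H+r\sqrt{\log(1/\epsilon)})$ contains at least $Z/C$ zeros of $F$.
\end{theorem}

When $\lambda$ is small we can give explicit constants, and a centre which does not depend on $r$.

\begin{theorem}\label{thmB}
Assume \eqref{large}, and put $\ell=\log(C/\epsilon)$. There is a real $\phi$ with $|\phi|\le CH$ such that, for every $r$ with $C\ell\lambda\le r\le R$, the disc $|s-1-i\phi|<r$ contains at least
\[
\Big(\frac\pi4-\eta\Big)\frac{r\log x}{\ell}
\]
zeros of $F$. Moreover, for each such $r$, some box $\cB(r,\phi')$ with $|\phi'-\phi|\le Cr\sqrt\ell$ contains at least $(1-\eta)r(\log x)/\ell$ zeros.
\end{theorem}

Thus the factors $\epsilon$ of \cite{GS2} and $\epsilon^\delta$ of \cite{KKT} become $1/\ell$, and the condition on the radius becomes $r\log x\gg\ell\log N$. For bounded $N$ and fixed $r$ the theorem applies as soon as $x$ exceeds a large power of $\log Q$. By \cite{GS1} this range cannot be enlarged, even for characters.

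One might hope to remove the factor $1/\ell$ altogether. The next theorem shows that this is impossible in $\mathcal L(Q,R)$. It shows too that $Z$ is the right order of magnitude, and that the constant $1$ for boxes is best possible. Only this theorem and the following one use a Riemann Hypothesis. We state it as an assumption to make the dependence on \cite{Al} visible.

\begin{theorem}\label{thmC}
Assume the Riemann Hypothesis for $\zeta(s)$. Let $\kappa=1$ and let $B$ be a large absolute constant. Fix $\eta>0$, $0<\epsilon\le\frac12$ and $0<\lambda<r\le\frac1{100}$. There are arbitrarily large $Q$, and completely multiplicative $f\in\mathcal L(Q,\frac1{100})$ with $|f|\le1$, such that $|S(x,f)|\ge x^{1-\lambda}$ at $x=Q^\epsilon$, while no box $\cB(r,\phi)$ contains more than
\[
(1+\eta)\min\Big(12Z,\ \frac{r\log x}{\log(1/\epsilon)}\Big)
\]
zeros of $F$.
\end{theorem}

No functional equation is claimed for these examples. They place the best constant for discs between $\pi/4$ and $1$, and we have not determined it.

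Now let $\chi$ be a primitive character modulo $q\ge3$, with $\chi(-1)=(-1)^{\mathfrak a}$. Its partial sums can be large although its zeros lie on the critical line, as when $\chi(p)=1$ for all $p\le x\asymp\log q$. The zeros still detect this. Define the \emph{discrepancy} of an interval $I$ to be
\[
\#\{\gamma\in I:\ L(\tfrac12+i\gamma,\chi)=0\}-\frac1{2\pi}\int_I\Big(\log\frac q\pi+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a+it}2\Big)\Big)dt,
\]
and let $\Psi(x,y)$ count the integers up to $x$ with no prime factor above $y$.

\begin{theorem}\label{thmD}
Assume the Riemann Hypothesis for $L(s,\chi)$, and let $C$ be a large absolute constant. If $2\le x\le q$, $y\ge C(\log x)^2$ and $|S(x,\chi)|\ge C\Psi(x,y)$, then some interval in $[-2q,2q]$ has discrepancy at least $\sqrt y/(C\log y)$ in absolute value.
\end{theorem}

These discrepancies are $\ll\log q/\log\log q$ by Selberg \cite{Se}. Using periodicity, we deduce that $S(x,\chi)\ll\Psi(x,C'(\log q)^2)$ for all $x$, with $C'$ absolute. This removes a factor $(\log\log q)^{20}$ from the smoothness parameter in \cite[Theorem 2]{GS1}; see \cite{DZZ} for recent work when $x\ge q^\epsilon$. Hough \cite{Hou} remarked that stronger hypotheses would lower $y$ in the argument of \cite{GS1}. We do not lower the exponent $2$.

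As in \cite{GS2}, we compare $F$ at points symmetric about the $1$-line. However, we use the large sum only once, at distance $O(\log N/\log x)$ from that line, and we need no Lipschitz estimate for mean values. All larger scales are handled by function theory: after the nearby zeros are removed, $F'/F$ behaves like a function of exponential type about $\ell/r$.

\section{Mean values of multiplicative functions}

\noindent In Sections 2--4 we have $f\in\mathcal L(Q,R)$, the numbers $x$ and $Q$ are large, and implied constants may depend on $\kappa$, $B$ and $\eta$. We write $X=\log x$, $\sigma_0=1+1/X$ and $v^+=\max(v,0)$. Our aim in this section is to show that \eqref{large} produces a large value of
\[
\Delta(\alpha,t)=\frac1\alpha\log\Big|\frac{F(1-\alpha+it)}{F(1+\alpha+it)}\Big|.
\]

By \eqref{H1}, Cauchy--Schwarz and the prime number theorem,
\begin{equation}\label{L1}
\sum_{w<m\le ew}\frac{|a_f(m)|\Lambda(m)}m\le\kappa+O\Big(\frac1{\log(ew)}\Big).
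\end{equation}
Hence $\sum|a_f(m)|\Lambda(m)m^{-1-\alpha}\le\kappa/\alpha+O(\log(2+1/\alpha))$. Integrating, for $0<\alpha\le\alpha'\le20$ we get
\begin{equation}\label{ratio}
F(1+\alpha+it)\ll\alpha^{-\kappa},\qquad\frac{F(1+\alpha+it)}{F(1+\alpha'+it)}\ll\Big(\frac{\alpha'}\alpha\Big)^\kappa.
\end{equation}
For $\frac12\le\nu\le1$, the coefficients of $F^\nu$ are majorized by the multiplicative function $g$ with $g\log=g*(\nu|a_f|\Lambda)$. This identity and \eqref{L1} give
\begin{equation}\label{coef}
\sum_{w<m\le ew}\frac{g(m)}m\ll\frac1{\log(ew)}\sum_{m\le ew}\frac{g(m)}m\ll(\log(ew))^{\kappa\nu-1}\qquad(w\ge1).
\end{equation}
In particular $S(w,f)\ll w(\log(ew))^{\kappa-1}$. We also quote from \cite[Lemma 3.3]{So} (see \cite[Lemma 2.2]{KKT}) that \eqref{H1} implies
\begin{equation}\label{short}
\sum_{w<m\le w+y}|f(m)|\ll(wy)^{1/2}(\log(ew))^{\kappa^2/2}\qquad(1\le y\le w).
\end{equation}
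The following estimates are of a kind familiar from proofs of Hal\'asz's theorem, such as \cite{GHS}.

\begin{lemma}\label{mean}
For $0<\alpha\le3$, $V\ge1$, $1<p\le2$ and real $t_0$,
\[
\int_{t_0-V}^{t_0+V}\Big|\frac{F'}F(1+\alpha+it)\Big|^2dt\ll\frac1\alpha+V,\qquad\int_{t_0}^{t_0+1}|F(1+\alpha+it)|^pdt\ll\frac{\alpha^{1-\kappa p}}{p-1}.
\]
\end{lemma}

\begin{proof}
Gallagher's lemma \cite[Lemma 1]{Ga} states that
\[
\int_{-V}^V\Big|\sum c_mm^{-it}\Big|^2dt\ll V^2\int_0^\infty\Big|\sum_{w<m\le we^{1/V}}c_m\Big|^2\frac{dw}w.
\]
By the Brun--Titchmarsh inequality, $\sum_{w<m\le we^{1/V}}\Lambda(m)/m\ll1/V+w^{-1/2}$. So Cauchy--Schwarz bounds the first integral by
\[
\ll\sum_m\frac{|a_f(m)|^2\Lambda(m)}{m^{1+2\alpha}}\Big(1+\frac V{\sqrt m}\Big)\ll\frac1\alpha+V.
\]
Applying Gallagher's lemma to $F^{p/2}$ and using \eqref{coef}, we find that the second integral is $\ll1+\int_0^\infty(1+v)^{\kappa p-2}e^{-2\alpha v}dv$, which suffices.
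\end{proof}

Define
\[
I(T)=-\frac1{2\pi i}\int_{\sigma_0-iT}^{\sigma_0+iT}\Big(\frac{F(s)}s\Big)'x^s\Big(1+\frac{(s-\sigma_0)^2}{T^2}\Big)^2ds,\qquad\mathcal E(T)=\frac{|I(T)-XS(x,f)|}{xX^\kappa}.
\]

\begin{lemma}\label{perron}
We have $\mathcal E(T)\ll X^{\kappa^2}T^{-1/2}$ for $1\le T\le x$, and $\mathcal E(T)\ll1/T+X^{-1/3}$ for $1\le T\le X$. If $f$ is real, then $\mathcal E(T)\ll(TX)^{-1/17}$ for $1/X\le T\le1$.
\end{lemma}

\begin{proof}
The function $\mathcal S(v)=vS(e^v,f)e^{-\sigma_0v}$ is $O(X^\kappa)$, and its Fourier transform is $-(F(s)/s)'$ at $s=\sigma_0+it$. So $I(T)=x^{\sigma_0}\int\mathcal S(X-v)K_T(v)dv$, where $\int K_T=1$ and $K_T(v)\ll T(1+T|v|)^{-3}$. By \eqref{short},
\[
\mathcal S(X-v)-\mathcal S(X)\ll X^{\kappa+\kappa^2}(|v|+1/x)^{1/2},
\]
and the first assertion follows.

For the second, compare $I(T)$ with $I(T_1)$, where $T_1=X^{2\kappa^2+2}$. The two weights differ by $O(\min(1,t^2/T^2))$. Write $F(\sigma_0+it)=F(2+it)-\int_{1/X}^1F'(1+\alpha+it)d\alpha$. By \eqref{ratio} and Lemma \ref{mean}, the norm of this function in $L^2[-V,V]$ is $\ll X^{\kappa-1/2}+V^{1/2}X^{\kappa-1}\log X$. Cauchy--Schwarz now gives
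\[
\int_{-V}^V(|F|+|F'|)(\sigma_0+it)\,dt\ll X^\kappa+VX^{\kappa-1/2}\log X.
\]
Multiply by $V^{-1}\min(1,V^2/T^2)$ and sum over $V=1,2,4,\ldots$ up to $2T_1$. This proves the second assertion.

If $f$ is real, the inequality $a\cos\vartheta\le a^2/(2\kappa)+\kappa(1+\cos2\vartheta)/4$ and \eqref{H1} give
\[
F(\sigma_0+it)\ll X^\kappa(|\zeta(\sigma_0+2it)|/X)^{1/4}.
\]
By Lemma \ref{mean}, the integral of $|F|^{3/4}(1+|F'/F|)$ over a unit segment of $\Re s=\sigma_0$ is $\ll X^{3\kappa/4}$. Therefore
\[
\frac{|I(T)-I(X)|}{xX^\kappa}\ll\sum_{0\le j\le X}\frac1{j+1}\max_{j\le|t|\le j+1}\min\Big(1,\frac{t^2}{T^2}\Big)\Big(\frac{|\zeta(\sigma_0+2it)|}X\Big)^{1/16}.
\]
As $\zeta(\sigma_0+2it)\ll1/|t|+\log(2+|t|)$, this is $\ll(TX)^{-1/17}$.
\end{proof}

We next move the contour. Since $N$ may be bounded, we must lose no factor that tends to infinity with $x$.

\begin{lemma}\label{shift}
Let $10/X\le\mu\le\min(T,R)$, $5T\le Q$ and $0\le Y\le X$. If $\Delta(\alpha,t)\le Y$ for all $0<\alpha\le\mu$ and $|t|\le5T$, then
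\[
\frac{I(T)}{xX^\kappa}\ll(\mu X)^2e^{-\mu(X-Y)}\log(2+T)+\frac{\mu^2}{T^2}.
\]
\end{lemma}

\begin{proof}
Put $G(s)=F(s)/F(s+2\mu)$. The hypothesis and \eqref{ratio} show that $F(s)$ and $\mu^{-\kappa}G(s)$ are both $\ll e^{Y(1-\sigma)^+}|\sigma-1|^{-\kappa}$ for $1-\mu\le\sigma\le1+6\mu$, $|t|\le5T$. Average the logarithms over circles of radius $1/X$, using subharmonicity, and then apply Cauchy's estimate. For $j=0,1$, $1-\mu+2/X\le\sigma\le1+5\mu$ and $|t|\le4T$ we get
\begin{equation}\label{FG}
|F^{(j)}(s)|+\mu^{-\kappa}|G^{(j)}(s)|\ll X^je^{Y(1-\sigma)^+}(|\sigma-1|+1/X)^{-\kappa}.
\end{equation}
Move the segment in $I(T)$ to $\sigma=1-\mu+3/X$. On the horizontal sides the weight is $\ll(\sigma_0-\sigma)^2/T^2$, so by \eqref{FG} they contribute $\ll xX^\kappa\mu^2/T^2$.

For the vertical side let $E(t)=\mu(1+\max|F'/F|)$, the maximum being over $1+\mu\le\Re s\le1+5\mu$, $|\Im s-t|\le\mu$. Then $E(t)\ll1$. Also $\int_{t_0}^{t_0+1}E(t)^2dt\ll\mu$, by Lemma \ref{mean} and the mean value inequality on discs of radius $\mu/2$. Consider circles about $1+2\mu+it$. On the one of radius $\mu$ we have $\mu G'\ll E(t)$. On the one of radius $3\mu-2/X$ we have $\mu G'\ll M:=e^{\mu Y}(\mu X)^{\kappa+1}$. The three circles theorem gives $\mu G'(s)\ll ME(t)^\vartheta$ at $s=1-\mu+3/X+it$, where $\vartheta=1/(4\mu X)$. Since $F(s)=G(s)F(s+2\mu)$, it follows that
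\[
\mu(|F(s)|+|F'(s)|)\ll M|F(s+2\mu)|E(t)^\vartheta.
\]
Apply H\"older's inequality with $1/p=1-\vartheta/2$, and Lemma \ref{mean}. The integral of the right side over a unit interval is $\ll M(\mu X)\mu^{1-\kappa}$. So that of $|F|+|F'|$ is $\ll e^{\mu Y}(\mu X)^2X^\kappa$, and summing over unit intervals completes the proof.
\end{proof}

\begin{proposition}\label{reflect}
There is a constant $C_0\ge1/\eta$ with the following property. Assume \eqref{large}, with $x$ large and $\lambda\le(1-\eta)/2$. Suppose that
\[
C_0\log(2+\log N)\le V\le2C_0\log N,\qquad\mu:=(V+\log N)/X\le R.
\]
Then there are $0<\alpha\le\mu$ and $|\phi|\le5C_0^2H\le5x$ with
\[
\Delta(\alpha,\phi)\ge(1-\eta)\frac V{V+\log N}X.
\]
\end{proposition}

\begin{proof}
Take $T=C_0^2H\le x$. For each choice of $H$, Lemma \ref{perron} gives $\mathcal E(T)\le1/(2N)$ when $C_0$ and then $x$ are large. Thus $|I(T)|\ge xX^\kappa/(2N)$. In each case we also have $\mu/T\ll1/(C_0N)$ and $\log(2+T)\ll\log(C_0N)$. If the conclusion fails, Lemma \ref{shift} applies with $Y=(1-\eta)V/\mu$, for which $\mu(X-Y)=\log N+\eta V$. It gives
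\[
1\ll(C_0\log N)^2\log(C_0N)(2+\log N)^{-\eta C_0}+C_0^{-2},
\]
which is false for large $C_0$.
\end{proof}

\section{Large values and zeros off the critical line}

\noindent Fix $1/\log Q\le r\le R$ and $|\phi|\le Q/2$, and put
\[
b=r\log Q,\qquad\cF(z)=F(1+i\phi+rz),\qquad D=\cF'/\cF.
\]
In this section $\rho$ denotes a zero of $\cF$. Then $\Re\rho\le0$, and $D(z)\ll1/\Re z$ for $\Re z>0$. We write $\xi=(-\Re z)^+$.

\begin{lemma}\label{landau}
For real $|\tau|\le Q/2$ there are $O(b)$ zeros with $|\rho-1-i\tau|\le10$. For $|z-1-i\tau|\le5$ we have $D(z)=\sum1/(z-\rho)+O(b)$, the sum being over these zeros.
\end{lemma}

\begin{proof}
By \eqref{H2} with $\alpha=21r$, and the bound for $D$ on $\Re z\ge1$, we have $|\cF(z)|\le e^{O(b)}|\cF(1+i\tau)|$ for $|z-1-i\tau|\le20$. Now apply Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}.
\end{proof}

Given a finite collection $\cZ$ of zeros, put
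\[
h(z)=\sum_{\rho\in\cZ}\frac1{z-\rho}-D(z).
\]
Each zero is at least as close to $-\alpha/r$ as to $\alpha/r$. So, if $h$ is holomorphic on the segment joining these points,
\begin{equation}\label{blaschke}
r\Delta(\alpha,\phi)\le\frac r\alpha\int_{-\alpha/r}^{\alpha/r}\Re h(z)\,dz.
\end{equation}
We bound $h$ in two ways. The first is an explicit formula of Selberg's type \cite{Se}, related to the Euler--Hadamard product used in \cite{KKT}.

\begin{lemma}\label{box}
Let $n\ge1$ and $1\le k\le\log Q$. Suppose that each box $\cB(r,\phi')$ with $|\phi'-\phi|\le6r\sqrt k$ contains at most $n$ zeros of $F$. Let $\cZ$ consist of the zeros with $\Re\rho>-1$ and $|\Im\rho|\le1$. Then, for $|z|\le1-\eta/2$,
\[
h(z)\ll\Big(\frac{nk}{1+k\xi}+be^{-k}\Big)e^{k\xi}.
\]
\end{lemma}

\begin{proof}
We may suppose that $\cF(z)\ne0$. Put $W(w)=e^{kw+w^2}/w$ and
\[
J=\frac1{2\pi i}\int_{(2)}D(w)W(w-z)\,dw=-r\sum_m\frac{a_f(m)\Lambda(m)}{m^{1+i\phi+rz}}\int_{-\infty}^{k-r\log m}\frac{e^{-v^2/4}}{2\sqrt\pi}\,dv.
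\]
Grouping the terms with $j<r\log m\le j+1$ and using \eqref{L1}, we obtain
\[
J\ll\sum_{j\ge0}e^{j\xi}\min(1,e^{2(k-j)})\ll\frac{ke^{k\xi}}{1+k\xi}.
\]

By Lemma \ref{landau}, the area integral of $|D|$ over $-3\le\Re w\le2$, $|\Im w-\tau|\le1$ is $O(b)$. Move the contour to the left across a rectangle, whose left side has real part in $[-3,-2]$ and whose horizontal sides have $3\sqrt k+2\le|\Im w|\le3\sqrt k+3$. By averaging we may choose these three sides so that they contribute $O(be^{-k})$. The tails on $\Re w=2$ contribute no more. Thus
\[
J=D(z)+\sum_\rho W(\rho-z)+O(be^{-k}),
\]
the sum being over the zeros in the rectangle.

Zeros outside $\cZ$ have $|\rho-z|\ge\eta/2$. By the Gaussian decay of $W$, those with $\Re\rho\le-1$ contribute $O(be^{-k}e^{k\xi})$, and the others $O(ne^{k\xi})$. For $\rho\in\cZ$ put $w=\rho-z$, so that $|w|\le3$ and $\Re w\le\xi$. The contribution of this zero to $h(z)$ is
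\[
W(w)-\frac1w=e^{w^2}\int_0^ke^{vw}dv+\frac{e^{w^2}-1}w\ll\frac{ke^{k\xi}}{1+k\xi}.\qedhere
\]
\end{proof}

The second bound is a convexity argument, in the spirit of Backlund and Littlewood (see \cite[Chapters 13 and 14]{Ti}).

\begin{lemma}\label{disc}
Let $\cZ$ consist of the zeros with $|\rho|<1$, and suppose that $|\cZ|\le n$, where $n\ge1$. If $k$ is large and $b\le n\exp(\pi(1-2\eta)k/4)$, then $h(z)\ll nke^{k\xi}$ for $|z|\le k^{-1/2}$.
\end{lemma}

\begin{proof}
We have $h\ll nk$ for $\Re z\ge1/k$, and Lemma \ref{landau} gives $h\ll b$ for $|z|\le1-\eta$. Put $R_1=1-2\eta$. On the half-disc $|z-1/k|<R_1$, $\Re z<1/k$, consider the bounded holomorphic function
\[
h(z)\exp\Big(kR_1\arctan\frac{z-1/k}{R_1}\Big).
\]
The real part of the arctangent is $0$ on the diameter and $-\pi/4$ on the arc. So the function is $O(nk)$ on the boundary, apart from the two corners, and hence also inside. For $|z|\le k^{-1/2}$ the exponent is $kz+O(1)$.
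\end{proof}

The sharp constant comes from Fejér's extremal problem for non-negative functions of exponential type.

\begin{proposition}\label{fejer}
Given $A$, there is a constant $K$ with the following property. Suppose that $n,k\ge K$ and $|\cZ|\le n$. Suppose also that $h$ is holomorphic, with $|h(z)|\le Anke^{k\xi}$, for $|z|\le k^{-1/2}$. Then $r\Delta(\alpha,\phi)\le(1+\eta)nk$ for $0<\alpha\le r/(Kk)$.
\end{proposition}

\begin{proof}
Otherwise take a sequence of counterexamples with $K\to\infty$. By Montel's theorem, a subsequence of the functions $h(z/k)/(nk)$ converges locally uniformly to an entire function $G$ with $|G(z)|\le Ae^\xi$. By \eqref{blaschke}, $\Re G(0)\ge(1+\eta)/2$. Since $D(z)\ll1/\Re z$ and $n\to\infty$, the definition of $h$ gives $0\le\Re G(z)\le1/\Re z$ for $\Re z>0$.

Put $g(t)=\Re G(it)\ge0$. As $G$ is bounded in the right half-plane, Poisson's integral gives
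\[
\frac1\pi\int_{-\infty}^\infty\frac{v^2g(t)}{v^2+t^2}\,dt=v\Re G(v)\le1\qquad(v>0).
\]
Letting $v\to\infty$, we get $\int g\le\pi$. Now $g$ extends to the entire function $\frac12(G(it)+\overline{G(i\bar t)})$, which is $O(e^{|\Im t|})$. By the Paley--Wiener theorem its Fourier transform $\int g(t)e^{-ivt}dt$, which is continuous, vanishes for $|v|\ge1$. Poisson summation then gives
\[
g(0)\le\sum_{j\in\mathbb Z}g(2\pi j)=\frac1{2\pi}\int g\le\frac12,
\]
a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB} and the Corollaries}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $a=\lambda/r\le1-\eta$ and
\[
k=\frac{\log(1/\epsilon)}{1-a}+k_0,\qquad U=\frac{rX}k,
\]
where the constant $k_0\ge2/\eta$ will be chosen before $C$. Then $\log N=akU$ and $Z\asymp_{k_0}U(1+ak)e^{-ak}$, so that $U\gg_{k_0}Z(1+ak)$. As $Z\ge C$, we see that $U$ and $x$ are large and that $\log N\le U^2$. We may therefore apply Proposition \ref{reflect} with $V=\min(U,2C_0\log N)$. It gives $\phi\ll H$ and $\alpha$ with
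\begin{equation}\label{lower}
0<\alpha/r\le a+1/k\le1-\eta/2,\qquad\Delta(\alpha,\phi)\gg\frac X{1+ak}.
\end{equation}

Let $n-1$ be the largest number of zeros in a box $\cB(r,\phi')$ with $|\phi'-\phi|\le6r\sqrt k$. The functions $e^{k\xi}$ and $e^{k\xi}/(1+k\xi)$ increase with $\xi\ge0$. So their means over $[0,\alpha/r]$ are at most their means over $[0,a+1/k]$, which are $\ll e^{ak}/(1+ak)$ and $\ll e^{ak}/(1+ak)^2$ respectively. Now \eqref{blaschke}, \eqref{lower} and Lemma \ref{box} give
\begin{equation}\label{key}
rX\ll\frac{nke^{ak}}{1+ak}+be^{-(1-a)k},
\end{equation}
with a constant independent of $k_0$. Since $b=rX/\epsilon$, the last term is at most $rXe^{-\eta k_0}$, and may be absorbed once $k_0$ is large. Hence $n\gg U(1+ak)e^{-ak}\gg Z$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It is enough to prove the bounds with $O(\eta)$ in place of $\eta$. We may assume that the range for $r$ is not empty. In this range $rX/\ell\ge C\log2$; in particular $x$ is large. Proposition \ref{reflect} with $V=2C_0\log N$ gives $\phi\ll H$ and $\alpha\le3C_0\lambda$, both independent of $r$, such that $\Delta(\alpha,\phi)\ge(1-2\eta)X$.

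Take $k=\frac4\pi(1+3\eta)\ell$ for discs and $k=(1+\eta)\ell$ for boxes, and put $n=(1-4\eta)rX/k$. Then $n$ and $k$ are large with $C$, and $b/n\le e^{(1+\eta/2)\ell}$ because $b/n\ll\ell/\epsilon$. Suppose that the disc, or else each box with $|\phi'-\phi|\le6r\sqrt k$, contains at most $n$ zeros. Lemma \ref{disc}, or Lemma \ref{box}, gives $h(z)\ll nke^{k\xi}$ for $|z|\le k^{-1/2}$. As $\alpha\le3C_0r/(C\ell)$, Proposition \ref{fejer} applies when $C$ is large. It yields $1-2\eta\le(1+\eta)(1-4\eta)$, which is false.
\end{proof}

Corollary \ref{cor1} follows from Theorem \ref{thmB} with $\kappa=2$, $N=X^{1/20}$, $r=0.24$ and $\eta=0.01$. Here $f$ is real, so $\phi\ll X^{-3/20}$ and the disc lies in $|s-1|<\frac14$. Also $0.24(\pi/4-\eta)>\frac16$.

\begin{proof}[Proof of Corollary \ref{cor2}]
Here \eqref{H1} is not known. We use instead the bounds
\[
|a_f(m)|\le d\sqrt m,\qquad\sum_m\frac{|a_f(m)|^2\Lambda(m)}{m^{1+\alpha}}\le\frac1\alpha+O(\log Q)\quad(0<\alpha\le1),
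\]
which come from Rankin--Selberg theory; see \cite[\S2 and the Appendix]{ST}. By Cauchy--Schwarz,
\begin{equation}\label{RS}
\sum_m\frac{|a_f(m)|\Lambda(m)}{m^{1+\alpha}}\le\frac1\alpha+O\Big(\sqrt{\frac{\log Q}\alpha}\Big).
\end{equation}
Integrating gives $\sum|f(m)|m^{-1-\alpha}\le x^{o(1)}/\alpha$ as $Q\to\infty$. Put $r=1-\sigma_1$ and $\lambda=1-\theta$, and define $a$ and $k$ as in the proof of Theorem \ref{thmA}. All these numbers are fixed. Let $\mu=\lambda+r/k$ and $Y=X/(2+2ak)$.

Suppose that $\Delta(\alpha,t)\le Y$ for all $0<\alpha\le\mu$ and $|t|\le2x$. As in \eqref{FG}, we get $F(s)\ll x^{o(1)}e^{Y(1-\sigma)^+}$ for $\sigma\ge1-\mu+1/X$, $|t|\le x$. Since $f(m)\ll m^{1/2+o(1)}$, Perron's formula truncated at height $x$ gives
\[
S(x,f)\ll x^{o(1)}(x^{1-\mu}e^{\mu Y}+x^{1/2})=x^{o(1)}(x^{\theta-r/(2k)}+x^{1/2}),
\]
contrary to hypothesis. So \eqref{lower} holds with some $|\phi|\le2x$.

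Lemmas \ref{landau} and \ref{box} used \eqref{H1} in only two places. One was to bound $D$ on $\Re z\ge1$, where $O(b)$ suffices and follows from \eqref{RS}. The other was to bound $J$, which by \eqref{RS} is now $O_k(\sqrt{\log Q})$. Thus \eqref{key} holds with an extra term $o(X)$, and $n\gg Z\gg\epsilon^{r/(r-\lambda)}\log Q$.
\end{proof}

\section{Large sums with few zeros: Proof of Theorem \ref{thmC}}

\noindent We write down a subharmonic function that is extremal for the argument above. We approximate it by the logarithm of a holomorphic function, using H\"ormander's $\bar\partial$-method, and then transfer that function to the primes.

Put $a=\lambda/r$, $k=\log(1/\epsilon)/(1-a)$, $\omega=1+1/k<3$ and $\nu=\min(k/2,1/a)$. Let $\mathcal A=[0,\nu]\cup[k-\nu,k]$ and $\varphi(v)=|\mathcal A\cap(\mathcal A+v)|/(2\nu)$. Then $\varphi$ is even and supported on $[-k,k]$, with $0\le\varphi\le\varphi(0)=1$ and $\hat\varphi\ge0$. By convexity,
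\[
\Gamma_0:=\int\varphi(v)\cosh(av)\,dv=\frac2\nu\Big(\int_{k/2-\nu}^{k/2}\cosh(av)\,dv\Big)^2\ge2\nu\cosh^2\frac{a(k-\nu)}2.
\]
Using $\cosh^2v\ge\max(1+v^2,e^{2v}/4)$, we deduce that
\begin{equation}\label{Gamma}
\Gamma_0\ge\max(k,\nu e^{ak}/6),\qquad\text{and so}\qquad\frac{r\log x}{\Gamma_0}\le\min\Big(\frac{r\log x}{\log(1/\epsilon)},\,12Z\Big).
\end{equation}

Let $\delta>0$ be small in terms of $k$ and $\eta$. For $z=-\xi+it$ define $u(z)=0$ if $\xi\le0$, and otherwise
\[
u(z)=\delta\xi+6e^k(\xi-\omega)^++\int\varphi(v)\cos(vt)\frac{\sinh(v\min(\xi,\omega))}ve^{-|v|(\xi-\omega)^+}dv.
\]
This function is Lipschitz, and harmonic off the lines $\xi=0$ and $\xi=\omega$. Across these lines $\partial u/\partial\xi$ jumps by
\[
\delta+\hat\varphi(t)>0\qquad\text{and}\qquad6e^k-\int\varphi(v)\cos(vt)e^{\omega|v|}dv>0
\]
respectively. So $u$ is subharmonic. Its Riesz measure gives mass at most $\varphi(0)+\delta/\pi$ to each box $\cB_\tau=\{-1\le\Re z\le0,\ |\Im z-\tau|\le1\}$. We also have $u\le13e^k\xi^+$.

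For $0\le\xi\le1$ we have $u(-\xi+it)\le u(-\xi)=:M(\xi)$. The function $M$ is increasing and $M'(a)=\Gamma_0+\delta$. So we may fix $0<a_1<a_2<a$ with
\begin{equation}\label{slope}
M(a_2)-M(a_1)>\Gamma_0(a_2-a_1).
\end{equation}
From now on $n\to\infty$, and implied constants may depend on all the parameters fixed so far.

\begin{lemma}\label{dbar}
For large $n$ there is a function $\cF_n$, holomorphic for $\Re z>-1/r$, such that
\begin{gather}
|\cF_n(-a_2)|=e^{nM(a_2)-\sqrt n},\qquad|\cF_n(z)|\le3e^{nu(z)}\quad(\Re z\ge-1/(4r)),\label{P1}\\
|\cF_n(z)-1|+|\cF_n'(z)|\ll n^3e^{-\sqrt n}(1+|z|)^{-7}\quad(\Re z\ge0).\label{P2}
\end{gather}
Each $\cB_\tau$ contains at most $(1+\delta)n$ zeros of $\cF_n$.
\end{lemma}

\begin{proof}
We have $u\ge\delta\xi/2$ when $\xi>0$ is small, when $\xi$ is large, and, by the Riemann--Lebesgue lemma, when $|t|$ is large. So the set $\mathcal K=\{\Re z<0:u(z)\le0\}\cup\{-a_2\}$ is compact. Choose a smooth $\psi_1$ with values in $[0,1]$, which vanishes near $\mathcal K$ and equals $1$ outside a compact subset of $\Re z<0$. In a small disc about $-a_2$ write $u=\Re u^*$ with $u^*$ holomorphic. Choose a smooth $\psi_2$ with values in $[0,1]$, supported in this disc and equal to $1$ near $-a_2$. Put
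\[
\Phi=\psi_1+\psi_2e^{nu^*-\sqrt n},\qquad W(z)=(z+a_2)(z+1/r)^{-10}.
\]
Then $|\Phi|\le2e^{nu}$. The function $\bar\partial\Phi$ is supported in a fixed compact set which omits $-a_2$ and on which $u>0$, so $\bar\partial\Phi\ll e^{nu-\sqrt n}$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho1} there is a solution $w$ of $\bar\partial w=(\bar\partial\Phi)/W$, necessarily smooth, with
\[
\int_{\mathbb C}\frac{|w|^2e^{-2nu}}{(1+|z|^2)^2}\le\int_{\mathbb C}\Big|\frac{\bar\partial\Phi}W\Big|^2e^{-2nu}\ll e^{-2\sqrt n}.
\]
Then $\cF_n=\Phi-Ww$ is holomorphic for $\Re z>-1/r$, and equals $\Phi$ at $-a_2$. For $\Re z\ge-1/(4r)$, the mean of $|Ww|$ over the disc of radius $n^{-2}$ about $z$ is $\ll n^2e^{nu(z)-\sqrt n}(1+|z|)^{-7}$. The mean value property now gives \eqref{P1}. It also gives $\cF_n-1\ll n^2e^{-\sqrt n}(1+|z|)^{-7}$ for $\Re z\ge-1/n$, and \eqref{P2} follows by Cauchy's estimate.

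To count zeros, fix a closed disc $\mathcal D$ in $\Re z>-\omega$, centred on the positive real axis and containing $\cB_0$ in its interior. It may be chosen to depend only on $k$. For $|\tau|$ beyond some $\tau_0$ we have $u\le4\delta$ on $\mathcal D+i\tau$. Jensen's formula then bounds the number of zeros in $\cB_\tau$ by $C(k)(\delta n+1)\le n$.

For $|\tau|\le\tau_0$, consider the subharmonic functions $n^{-1}\log|\cF_n|$ on $\Re z>-\omega$. By \cite[Theorem 4.1.9]{Ho2}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\tilde u$, which is at least the pointwise upper limit. By \eqref{P1} and \eqref{P2} we have $\tilde u\le u$, with equality for $\Re z>0$ and at $-a_2$. As $u$ is harmonic in $-\omega<\Re z<0$, the maximum principle gives $\tilde u=u$. So the zero-counting measures of $\cF_n$, divided by $n$, converge weakly to the Riesz measure of $u$. The bound follows, uniformly for $|\tau|\le\tau_0$ by compactness.
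\end{proof}

Put $F_1(s)=\cF_n((s-1)/r)$, and define a completely multiplicative function $f$ by
\[
f(p)=\int_{-\infty}^\infty A(\tau)p^{i\tau}d\tau,\qquad A(\tau)=-\frac1{2\pi}\frac{F_1'}{F_1}(1+i\tau).
\]
By \eqref{P2} we have $|f(p)|\le1$ for large $n$, so \eqref{H1} holds with $\kappa=1$. Cauchy's theorem gives $\int A=0$, and $-F_1'/F_1(s)=\int A(\tau)(s-1-i\tau)^{-1}d\tau$ for $\sigma>1$. Hence $\log F_1(s)=-\int A(\tau)\log(s-1-i\tau)d\tau$. It follows that $F=F_1e^E$, where
\[
E(s)=\int A(\tau)\,\Xi(s-i\tau)\,d\tau+\sum_p\sum_{j\ge2}\frac{f(p)^j}{jp^{js}},\qquad\Xi(s)=\sum_p\frac1{p^s}+\log(s-1).
\]
On the Riemann Hypothesis, $\Xi$ continues to $\sigma>\frac12$, with $\Xi,\Xi'\ll\log(2+|t|)$ for $\frac34\le\sigma\le2$. In this strip $F$ therefore has the same zeros as $F_1$, and
\begin{equation}\label{E}
|E(s)|+|E'(s)|\le e^{-\sqrt n/2}\log(2+|t|).
\end{equation}

Let $x_0=e^{n\Gamma_0/r}$. Apply Perron's formula, truncated at height $x_0^2$, and move to the line $\sigma=1-ra_1$. By \eqref{P1} and \eqref{E} this gives $S(y,f)\ll y^{1-ra_1}e^{nM(a_1)+o(n)}$ for $1\le y\le x_0$. Suppose that $|S(y,f)|<y^{1-\lambda}$ for all $y\ge x_0$. Then $F(s)=s\int_1^\infty S(y,f)y^{-s-1}dy$ holds at $s=1-ra_2$, and gives
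\[
|F(1-ra_2)|\le\exp\big(nM(a_1)+n\Gamma_0(a_2-a_1)+o(n)\big).
\]
This contradicts \eqref{slope} and \eqref{P1}. So $|S(x,f)|\ge x^{1-\lambda}$ for some $x\ge x_0$.

Put $Q=x^{1/\epsilon}$. Since $n\le r(\log x)/\Gamma_0$, the bound for the number of zeros follows from Lemma \ref{dbar} and \eqref{Gamma}. Finally, for $|\sigma-1|\le\alpha\le\frac14$ and $|t|\le Q$, the estimates \eqref{P1}--\eqref{E} give
\[
\Big|\frac{F(\sigma+it)}{F(1+\alpha+it)}\Big|\le6Q^\alpha\exp\Big(\frac{13e^kn\alpha}r\Big).
\]
Here $e^kn/r\le e^{ak}(\log Q)/\Gamma_0\le(6/\nu)\log Q$, and $\nu\ge\frac12\log2$. So \eqref{H2} holds with an absolute $B$, and Theorem \ref{thmC} is proved.

\section{Zeros on the critical line: Proof of Theorem \ref{thmD}}

\noindent Let $c>0$ be a small absolute constant; implied constants are now absolute and independent of $c$. Suppose that $\log x\le c\sqrt y$, and that every interval in $[-2q,2q]$ has discrepancy at most $c\sqrt y/\log y$ in absolute value. It is enough to show that $S(x,\chi)\ll\Psi(x,2y)$. We may assume that $u=\log x/\log y$ is large, since otherwise $\Psi(x,y)\gg x$.

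Let $\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}$, and let $\alpha>0$ minimize $x^\alpha\zeta(\alpha,y)$. In our range, Theorems 1 and 2 and Lemmas 3 and 8 of Hildebrand and Tenenbaum \cite{HT} give
\begin{gather}
\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\sqrt u\log y},\qquad y^{1-\alpha}\asymp u\log u,\label{HT1}\\
\frac{\zeta(\alpha+it,y)}{\zeta(\alpha,y)}\ll\begin{cases}\exp(-c_1u(t\log y)^2)&\text{if }|t|\le1/\log y,\\ \exp(-c_1u/(\log u)^2)&\text{if }1/\log y\le|t|\le y,\end{cases}\label{HT2}
\end{gather}
with $c_1>0$ absolute. Since $u\log u\le c\sqrt y$, we have $\alpha<1$ and $\delta:=\alpha-\frac12\ge2/\log y$. Put $\Theta=y^{1-\alpha}/\log y$. Apply \eqref{HT1} also with $2y$ in place of $y$, separate the primes in $(y,2y]$, and use the minimality of $\alpha$. For an absolute $c_2>0$ this gives
\begin{equation}\label{double}
\Psi(x,2y)\gg\Psi(x,y)e^{c_2\Theta}.
\end{equation}

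\begin{lemma}\label{euler}
For $\sigma\ge\alpha$ and $|t|\le x$ we have $L(s,\chi)=P(s)e^{O(c\Theta)}$, where
\[
P(s)=\exp\Big(\sum_{2\le m\le y}\frac{\chi(m)\Lambda(m)}{m^s\log m}\min\Big(1,\delta\log\frac ym\Big)\Big).
\]
\end{lemma}

\begin{proof}
Put $W(z)=\delta y^z(1-e^{-z/\delta})/z^2$. Moving the contour to the left in $\int_{(2)}(L'/L)(s+z,\chi)W(z)dz$ gives Selberg's formula
\[
\frac{P'}P(s)-\frac{L'}L(s,\chi)=\sum_\rho W(\rho-s),
\]
where $\rho$ runs over all zeros of $L(s,\chi)$. Write $Y=y^{-\delta-(\sigma-\alpha)/2}$. For $\Re z\le\frac12-\sigma$ we have $|W(z)|+|W'(z)|/\log y\ll\delta Y/|z|^2$. The trivial zeros therefore contribute $O(Y)$.

The counting measure of the ordinates of the other zeros is
\[
\frac{\log q}{2\pi}\,d\gamma+O(\log(2+|\gamma|))\,d\gamma+d\mathcal D(\gamma),
\]
where $|\mathcal D(\gamma)|\le c\sqrt y/\log y$ for $|\gamma|\le2q$, and $\mathcal D(\gamma)\ll\log(q|\gamma|)$ otherwise. The first term contributes nothing, as we see on moving the line of integration to the left. The second contributes $O(Y\log x)$. The third, after integration by parts, contributes $O(Y(c\sqrt y+\log y))$. The total is $O(cY\sqrt y)$, and the lemma follows on integrating from $\sigma$ to $\infty$.
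\end{proof}

The Dirichlet coefficients of $P$ are majorized by those of $\zeta(s,y)$, so their sum up to $x$ is at most $\Psi(x,y)$ in absolute value. Apply Perron's formula to $L-P$, truncated at $T=x(\log x)/\Psi(x,y)\le x$, and move to the line $\sigma=\alpha$. On the horizontal sides $x^\sigma\zeta(\sigma,y)\ll x\log y$, because this function increases for $\sigma\ge\alpha$. By Lemma \ref{euler},
\begin{equation}\label{SJ}
S(x,\chi)\ll e^{O(c\Theta)}\big(\Psi(x,y)+x^\alpha\Theta J\big),\qquad J=\int_{-T}^T\frac{|P(\alpha+it)|}{1+|t|}\,dt.
\end{equation}
The majorant principle \cite[Chapter 7, Theorem 3]{Mo}, applied to $P^{1/2}$ and $\zeta(s,y)^{1/2}$, gives
\begin{equation}\label{major}
\int_{t_0-V}^{t_0+V}|P(\alpha+it)|\,dt\le3\int_{-V}^V|\zeta(\alpha+it,y)|\,dt
\end{equation}
for all real $t_0$ and $V>0$.

If $u>(\log y)^{1/4}$, take $V=\log x\le u^5$. By \eqref{HT2} the right side of \eqref{major} is $\ll\zeta(\alpha,y)/(\sqrt u\log y)$. As $\log T\le V$, the same bound holds for $J$, and so $x^\alpha J\ll\Psi(x,y)$.

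If $u\le(\log y)^{1/4}$, take $V=1$. For $|t|\le1$,
\[
\frac{|\zeta(\alpha+it,y)|}{\zeta(\alpha,y)}\le\exp\Big(-\sum_{p\le y}\frac{1-\cos(t\log p)}p\Big)\ll\frac1{1+|t|\log y}.
\]
Hence $J\ll\zeta(\alpha,y)(\log T)(\log\log y)/\log y$. By \eqref{HT1} we have $\log T\ll u\log u+\log\log y$ and $\Theta\ll u(\log u)/\log y$. Therefore
\[
x^\alpha\Theta J\ll\Psi(x,y)\,\Theta\sqrt u\,(\log T)\log\log y\ll\Psi(x,y).
\]

In both cases \eqref{SJ} gives $S(x,\chi)\ll\Psi(x,y)(1+\Theta)e^{O(c\Theta)}$. By \eqref{double} this is $\ll\Psi(x,2y)$ when $c$ is small, which proves Theorem \ref{thmD}.

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge (with Claude), announcement of a proof of the Riemann Hypothesis for Dirichlet $L$-functions, with Lean formalization, 20 November 2026.

\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{DWWZ} Z. Dong, R. Wang, W. Wang and H. Zhang, \emph{Large zeta sums and zeros of the Riemann zeta function}, arXiv:2608.31060.

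\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Smooth approximations to character sums and zeta sums}, arXiv:2611.11389.

\bibitem{FGHT} C. Frechette, M. Gerbelli-Gauthier, A. Hamieh and N. Tanabe, \emph{Large sums of Fourier coefficients of cusp forms}, preprint, 2023.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. 155 (2019), 126--163.

\bibitem{GS1} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. 14 (2001), 365--397.

\bibitem{GS2} A. Granville and K. Soundararajan, \emph{Large character sums: Burgess's theorem and zeros of $L$-functions}, J. Eur. Math. Soc. 20 (2018), 1--14.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.

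\bibitem{Ho1} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ho2} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Hou} B. Hough, \emph{The resonance method for large character sums}, Mathematika 59 (2013), 87--118.

\bibitem{KKT} B. Kerr, O. Klurman and J. Thorner, \emph{Zeros of $L$-functions and large partial sums of Dirichlet coefficients}, arXiv:2408.03938.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{Mo} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, Amer. Math. Soc., 1994.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

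\bibitem{Se} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid. Akad. Oslo I (1946), no. 3.

\bibitem{So} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. 172 (2010), 1469--1498.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, with an appendix by F. Brumley, Duke Math. J. 168 (2019), 1231--1268.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.

\end{thebibliography}

\end{document}
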